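\documentclass[a4paper, 11pt]{article}
\title{The additive invariants of real algebraic varieties with action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{defprop}[de]{Definition and Proposition}
\newtheorem{lem}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tth}{\widetilde{\theta}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Int}{int}

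\begin{document}

\maketitle

\begin{abstract}
We compute the Grothendieck ring of arc-symmetric sets with an action of an arbitrary finite group $G$, after inverting the class $\LL$ of the line and the elements $\LL^i-1$. The class of a compact nonsingular $G$-variety determines, and is determined by, the mod $2$ chain complexes of its fixed point sets, seen in derived categories of modular representations. This gives a universal additive invariant, strictly finer than the equivariant virtual Betti numbers.

For the two-element group, the ring has a basis consisting of the point, the sign line and the antipodal spheres. For a group of odd order, it is a product of representation rings.
\end{abstract}

\section{Introduction}

The weight filtration of real algebraic varieties was introduced by B. Totaro (\cite{Tot}) and developed by C. McCrory and A. Parusi\'nski (\cite{MCP}). Its numerical content is the virtual Poincar\'e polynomial $\beta$ (\cite{MCP-VB}), the additive extension of the mod $2$ Poincar\'e polynomial of compact nonsingular varieties. It extends to the $\AS$-sets, the Boolean combinations of K. Kurdyka's arc-symmetric sets (\cite{Kur}, \cite{F05}). Using G. Mikhalkin's theorem on blow-ups of closed manifolds (\cite{Mik}), G. Fichou proved that $\beta$ is an isomorphism $K_0(\AS)\cong\Z[u]$ (\cite{F17} Theorem 1.16). So, without a group action, there is no other additive invariant.

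For varieties with an action of a finite group $G$, additive invariants have been constructed one at a time. Fichou defined equivariant virtual Betti numbers (\cite{F08}). F. Priziac built an equivariant weight filtration (\cite{Pri}), observed that its spectral sequence does not directly yield additive invariants when $G$ has even order, and obtained some from auxiliary double complexes. He later defined another family by means of quotients (\cite{Pri19}). These works leave open the question of what all the additive invariants are.

In this paper, we answer this question for every finite group, up to a localization. Let $\LL$ be the class of the line and put
$$\Lambda := \Z[\LL^{-1},\LL,(\LL^i-1)^{-1} ~;~ i\geq 1].$$
Let $K^{\oplus}(G)$ be the free abelian group on the indecomposable objects of the bounded derived category of $\Z_2[G]$-modules, where $\Z_2$ is the field with two elements. The element $\LL$ acts on it by the shift. Let $\mathcal{R}(G)\subset\Lambda\otimes K^{\oplus}(G)$ be the $\Lambda$-span of the chain complexes of finite $G$-CW-complexes. We show that the chain complex of a closed $G$-manifold extends to an additive invariant $\mu$ of $G$-$\AS$-sets (definition and proposition \ref{mu}). Our main result (theorem \ref{main}) is that $X\mapsto(\mu(X^H))_H$ induces a ring isomorphism
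$$\Lambda\otimes_{\Z[\LL]} K_0(\AS^G)\ \cong\ \prod_{(H)}\mathcal{R}(N_G(H)/H),$$
where $H$ runs over the conjugacy classes of subgroups of $G$. In particular, two $G$-$\AS$-sets have the same class as soon as the quotients $(X^H\times Q)/(N_G(H)/H)$ have the same virtual Betti numbers, for all $H$ and all closed manifolds $Q$ with a free action. The localization is the one used for Grothendieck rings of stacks. It loses nothing for invariants with values in Laurent series which turn the product with a line into the product with the variable. We do not determine the $\Z[\LL]$-torsion of $K_0(\AS^G)$.

The use of a split Grothendieck group as the target of an additive invariant follows T. Ekedahl (\cite{Eke}). The difficult point is injectivity: an abstract isomorphism of chain complexes has to be turned into scissor relations. We do not use Mikhalkin's theorem. Instead, we attach to a finite $G$-complex the class of the boundary of a thickening. We prove by birational geometry that this class is additive on homologically split cofibre sequences, and we conclude by a d\'evissage in a category of functors.
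\\

We begin by recalling what we need about $\AS$-sets and equivariant bordism. In section \ref{s_mu}, we construct $\mu$, state the main theorem and reduce it to a statement on closed manifolds. Section \ref{s_thick} contains the geometry of thickenings. Finally, in section \ref{s_univ}, we finish the proof and make the result explicit for $G=\Z/2\Z$ and for groups of odd order.

\section{Arc-symmetric sets and chain complexes with action}

Let $G$ be a finite group. Representations are real, orthogonal and finite-dimensional. Unless otherwise stated, maps, homotopies, bundles and submanifolds are equivariant, and a complex is a finite $G$-CW-complex. Homology has coefficients in $\Z_2$. The components of a manifold may have different dimensions, and corners are always rounded. If $\xi$ is a vector bundle over $P$, we write $S^{\xi}$ for its fibrewise one-point compactification and $P^{\xi}$ for its Thom space.

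\subsection{The equivariant Grothendieck ring}

\begin{de} A $G$-$\AS$-set is a $G$-stable subset of a compact affine Nash $G$-manifold which is a Boolean combination of semialgebraic arc-symmetric subsets. The ring $K_0(\AS^G)$ is generated by these sets, up to equivariant bijections with $\AS$ graph, with the relations $[X]=[Y]+[X\setminus Y]$ for $Y\subset X$ and $[X][Y]=[X\times Y]$. We put $\LL:=[\R]$ and $K_{\Lambda}(G):=\Lambda\otimes_{\Z[\LL]}K_0(\AS^G)$.
\end{de}

We will use the following known facts.

\begin{enumerate}
\item[(A1)] A closed smooth $G$-manifold $M$ has an affine Nash $G$-structure, unique up to Nash diffeomorphism, and its closed submanifolds and vector bundles can be made Nash (equivariant Nash approximation, see \cite{Kaw}). Hence $M$ has a class $[M]$. If $\widetilde M$ is the blow-up of $M$ along a closed submanifold $\Gamma$, with exceptional divisor $E$, then $[\widetilde M]-[E]=[M]-[\Gamma]$.
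\item[(A2)] By equivariant resolution of singularities, every element of $K_0(\AS^G)$ can be written $[M]-[M']$ with $M,M'$ closed (see \cite{F08}).
\item[(A3)] There is a ring morphism $\beta:K_0(\AS)\to\Z[u]$ which sends a closed manifold to its Poincar\'e polynomial (\cite{F05}, \cite{MCP}).
\item[(A4)] Let $P,P'$ be compact nonsingular real algebraic $G$-sets which share a dense $G$-stable Zariski open subset. Then they are related by blow-ups and blow-downs along closed submanifolds that do not meet this subset. This is the functorial weak factorization theorem (\cite{AKMW}, \cite{AT}), applied to smooth projective equivariant models.
\end{enumerate}

\subsection{Chain complexes}

Let $\mathcal{D}$ be the bounded derived category of finitely generated $\Z_2[G]$-modules. It is a Krull--Schmidt category, the spaces $\Hom(c,c'[i])$ are finite-dimensional, and they vanish for $i\ll0$. We denote by $K^{\oplus}(G)$ the Grothendieck ring of $(\mathcal{D},\oplus,\otimes_{\Z_2})$. Two objects have the same class if and only if they are isomorphic. If $u$ denotes the shift, $K^{\oplus}(G)$ is a free $\Z[u^{\pm1}]$-module. We identify $u$ with $\LL$, and define $\mathcal{R}(G)$ as in the introduction.

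Let $\mathcal{T}$ be the category of finite $G$-spectra, that is, of pointed complexes with the suspensions $\Sigma^U$ by all representations inverted. Denote its duality by $D$. Reduced chains give an exact monoidal functor $C:\mathcal{T}\to\mathcal{D}$, and
$$\Hom(C(A),C(B)[i])=H^i_G(A\wedge DB),$$
where $H^*_G$ is Borel cohomology. For an unpointed $K$, we write $C(K)$ for $C(K_+)$. If $\xi$ has rank $r$, the Thom isomorphism reads $C(P^{\xi})\cong C(P)[r]$.

We fix a faithful representation $V$ of dimension $n\geq1$. Let $\Fl$ be its manifold of complete flags and $\lambda_1,\dots,\lambda_n$ the tautological line bundles. For $I\subset\{1,\dots,n\}$, put $\lambda_I:=\bigoplus_{i\in I}\lambda_i$. By the Leray--Hirsch theorem, the chain complexes of $\Fl$ and of the Grassmannians of a representation are direct sums of shifts of the trivial module $\Z_2$.

\subsection{Equivariant bordism}

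For representations $U,U'$, let $\Gr$ be the Grassmannian of subspaces of dimension $\dim U$ of $U\oplus U'$. Let $\gamma$ be its tautological bundle and $\Th(U,U'):=\Gr^{\gamma}$. The fibre over the point $U$ gives a map $S^U\to\Th(U,U')$, called the unit. T. tom Dieck's spectrum $MO_G$ is the colimit of the $\Sigma^{-U}\Th(U,U')$ (see \cite{May} Chapter XV and \cite{Sch} Chapter 6). There are natural maps
$$MO_G^*(Y)\xrightarrow{\ a\ }MO^*(EG_+\wedge_GY)\xrightarrow{\ b\ }H_G^*(Y).$$
They are compatible with Thom isomorphisms, with Gysin maps, and with the isomorphism $MO_G^*(Y)\cong MO^*_{G/N}(Y/N)$ for a normal subgroup $N$ acting freely. The ring spectrum $MO$ is an $H\Z_2$-algebra up to homotopy, so that $MO^*(B)\cong H^*(B)\widehat{\otimes}MO^*$. Finally, we use the following theorem of tom Dieck (\cite{tD} Theorem 1): \emph{if $E$ is an elementary abelian $2$-group, then $MO_E^*\to MO^*(BE)$ is injective.}

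The next proof uses J. Duflot's stratification argument (\cite{Duf}).

\begin{lem}\label{duflot} Let $T$ be an elementary abelian $2$-group and $Y$ a closed $T$-manifold. Then $a$ is injective and $ba$ is surjective on $MO_T^*(Y)$.
\end{lem}

\begin{proof} List the subgroups $E_1,E_2,\dots$ of $T$ by nondecreasing order. Let $O_i$ be the open set of points with stabilizer among $E_1,\dots,E_i$. Then $Y_i:=O_i\setminus O_{i-1}$ is a closed submanifold of $O_i$, of finite homotopy type.

Write $T=E_i\times T'$ and $B:=Y_i/T'$. The group $T'$ acts freely on $Y_i$ and $E_i$ acts trivially. So the three theories take on $Y_i$ the values
$$H^*(B)\otimes MO^*_{E_i}\to H^*(B)\otimes MO^*(BE_i)\to H^*(B)\otimes H^*(BE_i).$$
Here $a$ is injective by tom Dieck's theorem, and $ba$ is surjective because $H^*(BE_i)$ is generated by Euler classes.

The normal representations of $E_i$ along $Y_i$ have no trivial summand. Modulo $H^{>0}(B)$, the Euler class of the normal bundle is therefore a nonzero product of linear forms, on each component of $B$. So it is not a zero divisor in the third ring. The same holds in the second ring, since the Euler classes given by two orientations of $MO$ differ by a unit. It holds in the first ring because $a$ is injective. Hence, in the three theories, the Gysin sequence of $Y_i\subset O_i$ is short exact:
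$$0\to h^{*-\mathrm{codim}}(Y_i)\to h^*(O_i)\to h^*(O_{i-1})\to0.$$
The lemma follows by induction on $i$.
\end{proof}

\begin{prop}\label{bord} Let $A$ be an object of $\mathcal{T}$.
\begin{enumerate}
\item If $\alpha:A\to B$ satisfies $C(\alpha)=0$, then the composite of $\alpha\wedge\Fl_+$ with the unit $B\wedge\Fl_+\to B\wedge\Fl_+\wedge MO_G$ is zero.
\item Let $\varphi_s:C(A)\to C(B_s)$ be finitely many morphisms of $\mathcal{D}$, with $B_s$ in $\mathcal{T}$. There are an object $X$ of $\mathcal{T}$, a decomposition $C(X)=\Z_2\oplus\bigoplus_{l>0}\Z_2[-l]^{m_l}$, and morphisms $g_s:A\wedge X\to B_s$ such that $C(g_s)$ restricts to $\varphi_s$ on the summand $C(A)\otimes\Z_2$.
\end{enumerate}
\end{prop}

\begin{proof} Write $\Fl=O(V)/T$ with $T=O(1)^n$. The group $G$ acts freely on $O(V)$, so for a closed $G$-manifold $Y$ we have $MO_G^*(Y\times\Fl)=MO_T^*(Y\times_GO(V))$. By lemma \ref{duflot}, $a$ is injective and $ba$ is surjective on this group.

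Let $\pi:Y\times\Fl\to Y$ be the projection. The Gysin map $\pi_*$ is surjective on $H_G^*$, by Leray--Hirsch. So $ba$ is surjective on $MO_G^*(Y)$ as well. Every complex is a homotopy retract of a closed manifold, namely the double of a regular neighbourhood in a representation. Together with the Thom isomorphism, this shows that for every $Y$ in $\mathcal{T}$, the map $a$ is injective on $MO_G^*(Y\wedge\Fl_+)$ and $ba$ is surjective on $MO_G^*(Y)$.

1. Take $Y=A\wedge DB$, and let $x\in MO_G^0(Y)$ be the class of $\alpha$. The unit of $MO$ factors through $H\Z_2$ and $C(\alpha)=0$, so $a(x)=0$. Hence $\pi^*x=0$, which means that $\alpha\pi:A\wedge\Fl_+\to B$ vanishes in $B\wedge MO_G$. Now $\alpha\wedge\Fl_+$ is the composite of the diagonal of $\Fl$ with $\alpha\pi\wedge\Fl_+$.

2. Lift $\varphi_s\in H_G^0(A\wedge DB_s)$ to $MO_G^0$. Represent the lifts by maps $A\wedge DB_s\to\Sigma^{-U}\Th(U,U')$, with the same $U,U'$. They pull the Thom class back to the $\varphi_s$. Take for $X$ the dual of $\Sigma^{-U}\Th(U,U')$, with the summand $\Z_2$ given by the Thom class, and for $g_s$ the adjoint maps.
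\end{proof}

\section{The virtual chain complex}\label{s_mu}

In this section, we show that the chain complex of a closed manifold can be recovered from virtual Betti numbers of quotients, and is therefore additive. We then state the main theorem.

\subsection{Construction}

Let $Q$ be a closed manifold with a free action. If $X$ is a $G$-$\AS$-set in a compact Nash manifold $P$, the map $P\times Q\to(P\times Q)/G$ is a finite Nash covering. So $(X\times Q)/G$ is an $\AS$-set (see also \cite{Pri19}), and
$$\langle X,Q\rangle:=\beta\big((X\times Q)/G\big)$$
defines a linear map $K_0(\AS^G)\to\Z[u]$. For a closed manifold $M$, $\langle M,Q\rangle$ is the Poincar\'e polynomial of $C(M)\otimes^{L}_{\Z_2[G]}C(Q)$.

The following is a variant of M. Auslander's theorem that a module is determined by the dimensions of its spaces of morphisms (see \cite{Bon}). The difference is that only test objects coming from topology are available.

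\begin{prop}\label{numerical} Let $M,M'$ be closed manifolds. Then $C(M)\cong C(M')$ if and only if $\langle M,Q\rangle=\langle M',Q\rangle$ for all $Q$.
\end{prop}

\begin{proof} The condition is clearly necessary. Assume that it holds, and put $C:=C(M)$, $C':=C(M')$.

Let $K$ be a complex. Let $N$ be a compact free $G$-manifold with boundary which is homotopy equivalent to the product of $K$ with a large skeleton of $EG$. For large $r$, the map $Q:=\partial(N\times D^r)\to K$ is highly connected. So $H^i_G(M\times K)$ and $H_G^i(M'\times K)$ have the same dimension for every $i$. By the Thom isomorphism and duality,
$$\dim\Hom(C,C(Y)[i])=\dim\Hom(C',C(Y)[i])\quad\text{for all $Y$ in $\mathcal{T}$ and all $i$}.$$
In a long exact sequence which is bounded on one side, the dimensions of the terms determine the ranks of the maps. Hence, for every morphism $g$ of $\mathcal{T}$, the functor $F:=\mathrm{coker}\,\Hom(-,C(g))$ satisfies
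\begin{equation}\label{dimF}\dim F(C[k])=\dim F(C'[k])\quad\text{for all }k.\end{equation}

Put $B:=(M\sqcup M')_+$ and $c:=C(B)$. Say that an indecomposable summand $Z$ of $c$ is \emph{top} if no $Z[l]$ with $l>0$ is a summand of $c$. Suppose that $C\not\cong C'$. Let $k\geq0$ be minimal such that some top $Z$ has different multiplicities in $C[k]$ and $C'[k]$. After cancelling common summands, $C[k]$ and $C'[k]$ only contain objects $Z'[-l]$ with $Z'$ top and $0\leq l\leq l_0$, for some $l_0$.

Let $J$ be the space of endomorphisms $\varphi$ of $c$ such that no composite $Z\to c\xrightarrow{\varphi}c$ is split injective. Apply proposition \ref{bord}(2) to bases of $J$ and of the $\Hom(c[-l],c)$, $1\leq l\leq l_0$. We get a morphism $g$ with target $B$. The components of $C(g)$ are these basis elements, together with further maps $c[-l]\to c$ with $l>0$.

For the corresponding functor $F$, we have $F(Z'[-l])=0$ for $1\leq l\leq l_0$, and $F(Z')=0$ for every top $Z'\not\cong Z$. But $F(Z)\neq0$: a split injection $Z\to c$ does not factor through $C(g)$, because $Z$ is not a summand of any $c[-l]$ with $l>0$. This contradicts (\ref{dimF}).
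\end{proof}

\begin{defprop}\label{mu} There is a unique ring morphism
$$\mu:K_0(\AS^G)\to K^{\oplus}(G)$$
such that $\mu([M])=[C(M)]$ for every closed manifold $M$. We call it the virtual chain complex. It sends $\LL$ to $u$, and $\mu(x)=0$ if and only if $\langle x,Q\rangle=0$ for all $Q$. The image of $K_{\Lambda}(G)$ under $\mu$ is $\mathcal{R}(G)$.
\end{defprop}

\begin{proof} All but the last claim follow from (A2), proposition \ref{numerical} and the K\"unneth formula. The image is contained in $\mathcal{R}(G)$ by (A2). Conversely, a complex $K$ is homotopy equivalent to a compact manifold $N$. For $r\geq1$, the manifold $M_r:=\partial(N\times D^{r+1})$ retracts onto a copy of $N$, and $C(M_r)\cong C(N)\oplus C(N/\partial N)[r]$. So $(u-1)[C(K)]=u\,\mu([M_r])-\mu([M_{r+1}])$.
\end{proof}

\begin{rem}\label{special} The equivariant homology used in \cite{F08} and \cite{Pri} is, on a closed manifold, $H_i(M;G)=\Hom(\Z_2[i],C(M))$. Its dimension is a linear function of $\mu([M])$. So Fichou's equivariant virtual Betti numbers are specializations of $\mu$, and so are those of \cite{Pri19}, which extend the dimensions of Borel homology.
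\end{rem}

\subsection{The free part}

Let $K^{\mathrm{free}}_{\Lambda}(G)$ be the ideal of $K_{\Lambda}(G)$ spanned by the sets on which the action is free. Let $\mathbb{F}$ be the set of orthogonal bases of $V$, not necessarily normalized. The action on $\mathbb{F}$ is free. Put
$$\eps:=[\mathbb{F}]\Big/\prod_{i=1}^n(\LL^i-1).$$

\begin{lem}\label{eps} The element $\eps$ is idempotent, $\eps K_{\Lambda}(G)=K_{\Lambda}^{\mathrm{free}}(G)$, and $\mu(\eps)=1$. Moreover, $\eps[\Fl]=\eps\prod_{i=1}^n\frac{\LL^i-1}{\LL-1}$, and $\eps[S^{\xi}]=(1+\LL^r)\eps[P]$ for every vector bundle $\xi$ of rank $r$ over a closed manifold $P$.
\end{lem}

\begin{proof} Let $\xi$ be a Nash bundle over a compact Nash manifold, and $x$ a point with trivial stabilizer. Averaging Nash sections with prescribed values on the orbit of $x$, we find invariant sections which form a basis of $\xi_x$. By Noetherian induction, every free $G$-$\AS$-subset is a finite disjoint union of $G$-$\AS$-sets over which $\xi$ is a product with $\R^r$.

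Hence, for a free set $X$, we have $[X][S^\xi]=(1+\LL^r)[X][P]$ and $[X][\Fl]=[X]\prod_i\frac{\LL^i-1}{\LL-1}$. Now $\mathbb{F}$ is the fibre product over $\Fl$ of the complements of the zero sections in the $\lambda_i$. So $[X][\mathbb{F}]=(\LL-1)^n[X][\Fl]$, that is, $\eps[X]=[X]$. Finally, by inclusion-exclusion and the Thom isomorphism, $\mu([\mathbb{F}])=(u-1)^n\mu([\Fl])=\prod_i(u^i-1)$.
\end{proof}

\subsection{The main theorem}

For a subgroup $H$, put $W_H:=N_G(H)/H$. Taking fixed points gives a ring morphism $x\mapsto x^H$ from $K_0(\AS^G)$ to $K_0(\AS^{W_H})$.

\begin{theo}\label{main} For every finite group $G$, the morphism
$$K_{\Lambda}(G)\longrightarrow\prod_{(H)}\mathcal{R}(W_H)~;~x\mapsto\big(\mu(x^H)\big)_H$$
is a ring isomorphism. Consequently, for $x\in K_0(\AS^G)$, the following are equivalent:
\begin{enumerate}
\item $x$ is annihilated by a product of elements $\LL$ and $\LL^i-1$,
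\item $\mu(x^H)=0$ for every subgroup $H$,
\item $\langle x^H,Q\rangle=0$ for every $H$ and every closed free $W_H$-manifold $Q$.
\end{enumerate}
\end{theo}

Thus every additive invariant $e$ with values in a torsion-free $\Z[u]$-module, such that $e(X\times\R)=u\,e(X)$, is a linear function of the $\mu(X^H)$. The theorem is a consequence of the next statement, whose proof occupies sections \ref{s_thick} and \ref{s_univ}.

\begin{theo}\label{core} Let $M,M'$ be closed $G$-manifolds. If $C(M)\cong C(M')$ in $\mathcal{D}$, then $\eps[M]=\eps[M']$ in $K_{\Lambda}(G)$.
\end{theo}

\begin{proof}[Proof of theorem \ref{main}, assuming theorem \ref{core}] Suppose that $\mu(x)=0$. After clearing denominators, $x=[M]-[M']$ with $C(M)\cong C(M')$, so $\eps x=0$. By lemma \ref{eps} and proposition \ref{mu}, $\mu$ is therefore an isomorphism $K_{\Lambda}^{\mathrm{free}}(G)\to\mathcal{R}(G)$, for every finite group.

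A $G$-$\AS$-set $X$ is the disjoint union of the sets $G\times_{N_G(H)}X_H$, where $X_H$ is the set of points with stabilizer $H$. This gives $K_{\Lambda}(G)=\bigoplus_{(H)}K_{\Lambda}^{\mathrm{free}}(W_H)$. On the summand indexed by $H$, the map $x\mapsto\mu(x^{H'})$ is zero unless $H'$ is conjugate to a subgroup of $H$, and it is $\mu$ for $H'=H$. So the morphism of the theorem is triangular, with isomorphisms on the diagonal. The equivalences follow from this, from proposition \ref{mu}, and from the freeness of $K^{\oplus}(W_H)$ over $\Z[u^{\pm1}]$.
\end{proof}

\section{Boundaries of thickenings}\label{s_thick}

In this section, we construct from the Grothendieck ring an invariant $\Theta$ of finite $G$-spectra, and we prove that it is additive on the triangles which are split by $C$ (theorem \ref{additive}).

\subsection{Stable invariance}

A manifold $N$ is \emph{framed of type} $U$, for a representation $U$, if it is given a stable isomorphism of $TN$ with the product bundle $N\times U$. A \emph{thickening} of a complex $K$ is a compact framed manifold with boundary which is homotopy equivalent to $K$. A regular neighbourhood of $K$ in a large representation is an example. If $N$ has type $U$, then $N\times D(W)$ has type $U\oplus W$, where $D(W)$ is the unit disc of $W$.

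The first part of the next proof is B. Mazur's argument (\cite{Maz}).

\begin{lem}\label{mazur} Let $N,N'$ be thickenings of $K$ of the same type. For all sufficiently large $W$, the manifolds $\partial(N\times D(W))\times S^1$ and $\partial(N'\times D(W))\times S^1$ are diffeomorphic.
\end{lem}

\begin{proof} Let $f:N\to N'$ be a map into the interior, and $\iota$ an embedding of $N$ in a representation $W$. The framings identify stably the normal bundle of $(f,\iota):N\to N'\times W$ with $N\times W$. After enlarging $W$, a tubular neighbourhood gives an embedding $N\times D(W)\to\Int(N'\times D(W))$, homotopic to $f$ and compatible with the framings. Two such embeddings become isotopic after a further product with a disc. To see this, apply the same construction to $(f_t,t(1-t)\iota')$, where $f_t$ is a homotopy between them and $\iota'$ is an embedding of their source in a representation.

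So, after multiplying $N$ and $N'$ by any large disc, there are embeddings $i:N\to\Int N'$ and $j:N'\to\Int N$ such that $ji$ and $ij$ are isotopic to the embeddings which shrink along a collar. Glue $N'\setminus\Int i(N)$ to $N\setminus\Int j(N')$, using $i$ on $\partial N$ and $j$ on $\partial N'$. The result is also $N\setminus\Int ji(N)$, with each $x\in\partial N$ identified with $ji(x)$. By isotopy extension, it is $\partial N\times S^1$. By symmetry, it is $\partial N'\times S^1$.
\end{proof}

Let $\rho$ be the regular representation. For $j\in\Z$ and $m$ large, put $V_{j,m}:=4m\rho\oplus\R^j$; for $j<0$, this means that trivial summands are removed. Let $\mathcal{S}$ be the module of germs, as $m\to\infty$, of sequences in $K_{\Lambda}(G)$.

\begin{de} Let $N$ be a thickening of $K$, of type $U$. We denote by $\theta_j(K)\in\mathcal{S}$ the germ of the sequence $[\partial(N\times D(W_m))]$, where $U\oplus W_m=V_{j,m}$. For a pointed complex $Y$, we put $\tth(Y):=\theta_0(Y)-\theta_0(\mathrm{pt})$.
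\end{de}

Since $[S^1]=1+\LL$ is invertible in $\Lambda$, lemma \ref{mazur} shows that $\theta_j(K)$ only depends on the homotopy type of $K$. It is additive on disjoint unions.

Say that two pointed complexes are \emph{$S$-equivalent} if they become homotopy equivalent after some number of ordinary suspensions $\Sigma$. The following computation is an instance of the passage from $f$ to $f-ab$ familiar from Kn\"orrer periodicity.

\begin{prop}\label{stable} The germ $\tth(Y)$ only depends on the $S$-equivalence class of $Y$. We have $\tth(Y\vee Y')=\tth(Y)+\tth(Y')$ and $\tth(K_+)=\theta_0(K)$.
\end{prop}

\begin{proof} Fix $j$. Let $V_0:=V_{j-1,m_0}$ be large enough to contain a thickening $N$ of $K$ as a submanifold of codimension $0$, and let $E$ be the sphere $S^{V_0}$. We claim that
\begin{equation}\label{knorrer}\theta_{j+2}\big(E\vee\Sigma(K_+)\big)=c+\LL\,\theta_j(K),\end{equation}
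where $c$ depends on $V_0$ but not on $K$.

We may assume that $N=\{f\leq0\}$, where $f$ is an invariant Nash function on $E$ with regular value $0$. Put
$$N':=\{(x,[y:z:s:w])\in E\times\mathbb{P}^3(\R)~|~z^2+s^2+f(x)w^2\leq y^2\}.$$
Since $\mathbb{P}^3(\R)$ is parallelizable, $N'$ is framed of type $V_0\oplus\R^3$. Scaling $z$ and $s$ down to $0$ retracts $N'$ onto a set whose fibre over $x$ is $\mathbb{P}^1(\R)$ if $x\in N$, and an interval around $[1:0]$ otherwise. So $N'$ is homotopy equivalent to $(E\times\mathrm{pt})\cup(N\times S^1)$. As $N$ is contractible inside $E$, this is $E\vee\Sigma(K_+)$.

Let $W:=4(m-m_0)\rho$. The sum of four copies of the tautological line bundle on $\mathbb{P}^3(\R)$ is trivial. Hence $N'\times D(W)$ is diffeomorphic to the region
$$z^2+s^2+|t|^2+f(x)w^2\leq y^2\quad\text{of}\quad E\times\mathbb{P}(\R^4\oplus W),$$
where $t\in W$. The part of its boundary where $w=0$ does not depend on $f$. The part where $w=1$ has equation $ab=f(x)+s^2+|t|^2$, with $a=y-z$ and $b=y+z$. Where $a\neq0$, it is isomorphic to $\R^*\times E\times\R\times W$. Where $a=0$, it is the product of a line with $\{f(x)+s^2+|t|^2=0\}\cong\partial(N\times D(\R\oplus W))$. This proves (\ref{knorrer}).

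We now show by induction on $r$ that $\Sigma^r(K_+)\simeq\Sigma^r(K'_+)$ implies $\theta_j(K)=\theta_j(K')$ for all $j$. The case $r=0$ is known. For $r\geq1$, choose the same $V_0$ for $K$ and $K'$, and put $K_1:=E\vee\Sigma(K_+)$, $K_1':=E\vee\Sigma(K'_+)$. Then $\Sigma^{r-1}(K_{1+})\simeq\Sigma^{r-1}(K'_{1+})$. We conclude by the induction hypothesis and (\ref{knorrer}), since $\LL$ is invertible.

For a pointed $Y$, the complex $Y_+$ is $S$-equivalent to $Y\vee S^0$. This gives the first claim. It also shows that $((Y\vee Y')\sqcup\mathrm{pt})_+$ and $(Y\sqcup Y')_+$ are $S$-equivalent, which gives the second. The third is clear.
\end{proof}

\subsection{A birational modification}

Let $U,U'$ be representations, with $U$ containing a trivial line, and let $\Gr,\gamma$ be as above. Let $p\in\Gr$ be the point $U$. It has the Zariski open neighbourhood $\Hom(U,U')$, over which $\gamma$ is the product bundle with fibre $U$. The manifold $S^{\gamma}$ contains $S^U$ as its fibre over $p$.

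Let $\eta$ be an algebraic subbundle of a product bundle over $\Gr$. The orthogonal projection onto $\eta$ identifies $\eta$ with the product bundle with fibre $\eta_p$ over a Zariski neighbourhood $\Omega\subset\Hom(U,U')$ of $p$. Put
$$T_0:=\Hom(U,U')\oplus\eta_p,\qquad P:=S^{\gamma}\times_{\Gr}S^{\eta},\qquad P_0:=S^U\times S^{T_0}.$$
We define the smooth structure of $S^{\gamma}$ using a metric on $\gamma$ which is constant near $p$. Then $P$ and $P_0$ both contain $S^U\times D_3$, where $D_1\subset D_2\subset D_3$ are small concentric discs of $T_0$. Put $O:=S^U\times D_1$.

\begin{lem}\label{birat} The manifolds $P\setminus\Int O$ and $P_0\setminus\Int O$ are related by blow-ups and blow-downs along closed submanifolds of their interiors.
\end{lem}

\begin{proof} Let $\Gamma\subset P$ be the inverse image of the sections $0$ and $\infty$ of $S^{\gamma}$, and let $\Gamma_0:=\{0,\infty\}\times S^{T_0}\subset P_0$. Both meet $S^U\times D_3$ in $\{0,\infty\}\times D_3$. Choose an arc $J$ of fixed points from $0$ to $\infty$ in $S^U$. In $\Gamma$ and in $\Gamma_0$, replace $\{0,\infty\}\times D_2$ by $J\times\partial D_2$. We get closed submanifolds of $P\setminus O$ and of $P_0\setminus O$, and we blow them up.

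The two results agree over $S^U\times(D_3\setminus\Int D_1)$. Elsewhere, they agree with the blow-ups $\widetilde P$ of $P$ along $\Gamma$ and $\widetilde P_0$ of $P_0$ along $\Gamma_0$. So it is enough to relate $\widetilde P$ and $\widetilde P_0$ away from $\widetilde S\times D_3$, where $\widetilde S$ is the blow-up of $S^U$ at $0$ and $\infty$.

The blow-up of $S^{\gamma}$ along its two sections is diffeomorphic to the blow-up of $\mathbb{P}(\gamma\oplus\R)$ along the zero section of $\gamma$. This model does not involve the metric, and it is algebraically a product over $\Hom(U,U')$. With it, $\widetilde P$ and $\widetilde P_0$ are compact nonsingular real algebraic $G$-sets. They share the dense Zariski open set $\widetilde S\times\Omega\times\eta_p$, which contains $\widetilde S\times D_3$. We conclude by (A4).
\end{proof}

\begin{prop}\label{move} Let $Z$ be a closed framed manifold. There is a germ $c\in\mathcal{S}$, depending only on $Z,U,U'$, with the following property. For every complex $Y$ and every map $q:Z\times S^U\to Y$, the homotopy pushout $Y^+:=Y\cup_q(Z\times S^{\gamma})$ satisfies
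$$\theta_0(Y^+)=\theta_0(Y)+c.$$
\end{prop}

\begin{proof} Let $V_Z$ be the type of $Z$. For $m$ large, choose $\eta$ such that $T\Gr\oplus\gamma\oplus\eta$ is the product bundle with fibre $V_1$, where $V_Z\oplus V_1\oplus\R=V_{0,m}$. When $m$ increases, we add copies of $\rho$ to $\eta$. The disc bundle $N_1$ of $\eta\oplus\R$ over $S^{\gamma}$ is framed of type $V_1\oplus\R$, and its boundary is $P$.

Let $N=N_0\times D(W)$ be a thickening of $Y$ of type $V_{0,m}$, with $W$ large. Then $q$ is homotopic to an embedding in $N_0\times\partial D(W)\subset\partial N$. The framings identify its normal bundle in $\partial N$ stably with the product bundle with fibre $T_0$, since $V_1\cong U\oplus T_0$. After increasing $m$, we therefore get an embedding $Z\times O\to\partial N$ compatible with the framings of $N$ and $Z\times N_1$. Gluing $Z\times N_1$ to $N$ along $Z\times O$ gives a thickening of $Y^+$. This construction commutes with products by discs, so it computes $\theta_0(Y^+)$.

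The new boundary is obtained from $\partial N$ by replacing $Z\times O\cong Z\times(P_0\setminus\Int O)$ with $Z\times(P\setminus\Int O)$. We perform inside it the blow-ups of lemma \ref{birat}, multiplied by $Z$. By the blow-up formula in (A1), the class of the boundary changes by $[Z]([P]-[P_0])$, which does not depend on $Y$.
\end{proof}

\subsection{Additivity}

Let $\mathcal{A}$ be the module of families $(x_U)$ of elements of $\mathcal{S}$, indexed by the isomorphism classes of sufficiently large representations $U$. Two families are identified if they agree for all $U$ containing a given representation. Let $\tau$ be the endomorphism of $\mathcal{A}$ given by $(\tau x)_U=x_{U\oplus\R}$. For $Y$ in $\mathcal{T}$, define $\Theta(Y)\in\mathcal{A}$ by
$$\Theta(Y)_U:=\tth(\Sigma^UY\wedge\Fl_+).$$
It only depends on the isomorphism class of $Y$. It is additive on wedges, and $\Theta(\Sigma Y)=\tau\Theta(Y)$.

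\begin{theo}\label{additive} Let $\alpha:A\to B$ be a morphism of $\mathcal{T}$ such that $C(\alpha)=0$. Then
$$\Theta(\cone\alpha)=\Theta(B)+\tau\Theta(A).$$
\end{theo}

\begin{proof} Up to a suspension, $\alpha\wedge\Fl_+$ is a map of pointed complexes $\alpha':A'\to K$. By proposition \ref{bord}(1) and compactness, for every large $U$ there is a $U'$ such that
$$A'\wedge S^U\xrightarrow{\Sigma^U\alpha'}K\wedge S^U\to K\wedge\Th(U,U')$$
is null-homotopic. Fix such $U,U'$. We have to prove that
\begin{equation}\label{goal}\tth(\Sigma^U\cone\alpha')=\tth(\Sigma^UK)+\tth(\Sigma\Sigma^UA').\end{equation}

Let $Z$ be the double of a thickening of $K$. It is a closed framed manifold, with a map $\pi:Z\to K$ which has a homotopy section. Define $q:Z\times S^U\to Y:=\Sigma^UK$ by $q(z,t)=\pi(z)\wedge t$. Let $\iota:Y\to Y^+$ be the inclusion in the homotopy pushout of proposition \ref{move}.

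In this paragraph, maps are taken up to ordinary suspension. The map $Z_+\to K$ has a section $r$. The section at infinity of $S^{\gamma}$ is a retract, so the collapse $(S^{\gamma})_+\to\Th(U,U')$ has a section $s$. It restricts, over $p$, to a section $s_0$ of $(S^U)_+\to S^U$. Since $q\circ(r\wedge s_0)$ is the identity of $Y$, the map $\iota$ factors as
$$K\wedge S^U\to K\wedge\Th(U,U')\xrightarrow{r\wedge s}(Z\times S^{\gamma})_+\to Y^+.$$
Therefore $\iota\circ\Sigma^U\alpha'$ is null, and its cone is $S$-equivalent to $Y^+\vee\Sigma\Sigma^UA'$.

But this cone is also $(\Sigma^U\cone\alpha')\cup_q(Z\times S^{\gamma})$. By propositions \ref{stable} and \ref{move},
$$\tth(\Sigma^U\cone\alpha')+c=\tth(Y^+)+\tth(\Sigma\Sigma^UA')=\tth(Y)+c+\tth(\Sigma\Sigma^UA'),$$
which is (\ref{goal}).
\end{proof}

\section{Universality}\label{s_univ}

An isomorphism $C(M)\cong C(M')$ need not come from a morphism of $\mathcal{T}$, since it need not commute with Steenrod operations. In this section, we pass to functors on $\mathcal{D}$. A Koszul complex reduces the problem to functors which vanish in high degrees, and these have a finite filtration on whose quotients the difficulty disappears.

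\subsection{D\'evissage}

For a morphism $f:A\to B$ of $\mathcal{T}$, we denote by $\im f$ and $\ker f$ the image and the kernel of the morphism of functors $\Hom(-,C(A))\to\Hom(-,C(B))$ on $\mathcal{D}$. We put
$$\delta(f):=\Theta(B)+\tau\Theta(A)-\Theta(\cone f).$$
By theorem \ref{additive}, $\delta(f)=0$ if $C(f)=0$.

\begin{lem}\label{delta} Let $f:A\to B$ be a morphism of $\mathcal{T}$, let $p:B\to\cone f$ be the projection, and let $i$ be the morphism from the fibre of $f$ to $A$.
\begin{enumerate}
\item If $g:A'\to B$ satisfies $\im f\subset\im g$, then $\delta(g)=\delta(f)+\delta(pg)$ and $\im(pg)\cong\im g/\im f$.
\item $\delta(f)$ only depends on $B$ and on the subfunctor $\im f$.
\item $\delta(i)+\delta(f)=(1+\tau)\Theta(A)$, and $\im i=\ker f$.
\item $\delta(f)$ only depends on $A$ and on the subfunctor $\ker f$.
\end{enumerate}
\end{lem}

\begin{proof} For any $g:A'\to B$, the morphisms $(f,g):A\vee A'\to B$ and $pg$ have the same cone. Hence $\delta((f,g))=\delta(f)+\delta(pg)$. If $\im g\subset\im f$, then $C(pg)=0$, so $\delta((f,g))=\delta(f)$. Symmetrically, $\delta((f,g))=\delta(g)$ if $\im f\subset\im g$. This proves 1 and 2, given that $\ker p=\im f$. Statement 3 follows from the definition, because $\cone i=B$ and $\cone f$ is the suspension of the fibre. Statement 4 follows from 2 and 3.
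\end{proof}

\begin{prop}\label{devissage} Let $f:A\to B$ and $f':A'\to B'$ be morphisms of $\mathcal{T}$ such that the functors $F:=\im f$ and $F':=\im f'$ are isomorphic. Suppose that $F(C(A)[-j])=0$ for $j\gg0$. Then $\delta(f)=\delta(f')$.
\end{prop}

\begin{proof} Put $c:=C(A)$ and fix an isomorphism $\varphi:F\to F'$. For $j\geq0$, let $F_j\subset F$ be the subfunctor generated by the spaces $F(c[-i])$, $i\geq j$. We have $F_0=F$, since $F$ is generated by $C(f)\in F(c)$. We also have $F_j=0$ for $j$ large. Define $F'_j\subset F'$ in the same way, with the same object $c$. Then $\varphi(F_j)=F_j'$.

For each $j$, choose a basis $(x_s)$ of $F(c[-j])$. Lift $x_s$ to a morphism $c[-j]\to C(A)$, and $\varphi(x_s)$ to a morphism $c[-j]\to C(A')$. Apply proposition \ref{bord}(2) to $\Sigma^{-j}A$ and to all these lifts at once, then compose with $f$ and $f'$. We obtain two morphisms \emph{with the same source},
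$$g_j:P_j\to B,\qquad g_j':P_j\to B',$$
where $P_j$ is a wedge of copies of $\Sigma^{-j}A\wedge X$, one for each $s$. They factor through $f$ and $f'$ respectively. The object $C(P_j)$ is the sum of one copy of $c[-j]$ for each $s$ and of copies of $c[-i]$ with $i>j$. On the former summands, $C(g_j)$ and $C(g_j')$ are the $x_s$ and the $\varphi(x_s)$. On the latter, they are elements of $F_{j+1}$ and $F'_{j+1}$.

It follows that the morphism $(g_i)_{i\geq j}:\bigvee_{i\geq j}P_i\to B$ has image $F_j$. Let $p_j$ be the projection of $B$ to the cone of $(g_i)_{i>j}$. By lemma \ref{delta}(1) and (2),
$$\delta(f)=\sum_j\delta(p_jg_j),\qquad\text{and likewise}\qquad\delta(f')=\sum_j\delta(p_j'g_j').$$
Now $\ker(p_jg_j)$ is the kernel of $\Hom(-,C(P_j))\to F_j/F_{j+1}$. This morphism is given by the $x_s$ on the summands $c[-j]$, and is zero on the others. So $\varphi$ identifies it with the corresponding morphism to $F_j'/F'_{j+1}$. Hence $\ker(p_jg_j)=\ker(p_j'g_j')$, and lemma \ref{delta}(4) gives $\delta(p_jg_j)=\delta(p'_jg'_j)$.
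\end{proof}

\subsection{Proof of theorem \ref{core}}

Let $M$ be a closed manifold. For $0\leq k\leq n$, put
$$Y^k:=\bigvee_{|I|=k}M_+\wedge\Fl^{\lambda_I}.$$
Let $d^k:Y^k\to Y^{k+1}$ be the sum of the maps induced by the inclusions $\lambda_I\subset\lambda_{I\cup\{i\}}$, with $Y^{-1}=Y^{n+1}=0$. Under the Thom isomorphisms, $C(Y^{\bullet})$ is the tensor product of $C(M)$ with the Koszul complex of the commuting operators $e_i:=w_1(\lambda_i)$ on $C(\Fl)$. In particular $C(d^{k+1}d^k)=0$, and we can form the functors
$$\mathcal{H}^k:=\ker d^k/\im d^{k-1}.$$
Up to isomorphism, they only depend on $C(M)$.

Each $e_i$ acts null-homotopically on the Koszul complex. The classes $w_1(V),\dots,w_n(V)\in H^*(BG)$ act on $C(\Fl)$ as the elementary symmetric functions of the $e_i$, so they annihilate $\mathcal{H}^k$. Since $V$ is faithful, $\bigoplus_j\Hom(c[-j],c')$ is a finitely generated module over $\Z_2[w_1(V),\dots,w_n(V)]$ for all $c,c'$ in $\mathcal{D}$. This is the finiteness theorem of Venkov and Evens (see \cite{Ben}). Therefore, for every $c$,
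\begin{equation}\label{finite}\mathcal{H}^k(c[-j])=0\quad\text{for }j\gg0.\end{equation}

Let $i_k$ be the morphism from the fibre of $d^k$ to $Y^k$, and $f_k$ its composite with $Y^k\to\cone d^{k-1}$. By lemma \ref{delta}(3) and (1), we have $\im f_k\cong\mathcal{H}^k$ and
$$(1+\tau)\Theta(Y^k)=\delta(i_k)+\delta(d^k)=\delta(d^{k-1})+\delta(f_k)+\delta(d^k).$$
As $\delta(d^{-1})=\delta(d^n)=0$, the alternating sum gives
$$\Xi(M):=(1+\tau)\sum_I(-1)^{|I|}\,\Theta(M_+\wedge\Fl^{\lambda_I})=\sum_k(-1)^k\delta(f_k).$$
By (\ref{finite}) and proposition \ref{devissage}, $C(M)\cong C(M')$ implies $\Xi(M)=\Xi(M')$.

It remains to compute $\eps\,\Xi(M)$. Put $v:=\dim V_{0,m}=4m|G|$. A closed manifold $P$ of pure dimension $p$ is thickened by the disc bundle of its normal bundle in $V_{0,m}$. For $m$ large, this bundle has a trivial line summand. By lemma \ref{eps},
$$\eps\,\theta_0(P)_m=(1+\LL^{v-p-1})\,\eps[P].$$
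If $\xi$ is a bundle of rank $r$ over $P$, then $(S^{\xi})_+$ is $S$-equivalent to $P_+\vee P^{\xi}$. Proposition \ref{stable} and lemma \ref{eps} give
$$\eps\,\tth(P^{\xi})_m=\eps\,\theta_0(S^{\xi})_m-\eps\,\theta_0(P)_m=(\LL^r+\LL^{v-p-r-1})\,\eps[P].$$
We apply this to $\xi=U\oplus\lambda_I$, over the equidimensional parts of $M\times\Fl\times\Fl$. We find
$$\eps\,\Xi(M)_{U,m}=(1+\LL)(1-\LL)^n\,\LL^{\dim U}\,\eps[\Fl]^2[M]+\LL^v\,b_U(M),$$
where $b_U(M)$ does not depend on $m$.

Suppose that $C(M)\cong C(M')$, and fix a large $U$. The above expressions for $M$ and $M'$ agree for all large $m$. Comparing two consecutive values of $m$, we get $b_U(M)=b_U(M')$, because $\LL^{4|G|}-1$ is invertible. So the first terms agree as well. By lemma \ref{eps}, the coefficient of $[M]$ in the first term is $\eps$ times a unit of $\Lambda$. Hence $\eps[M]=\eps[M']$. This proves theorem \ref{core}, and with it theorem \ref{main}. \qed

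\subsection{The case $G=\Z/2\Z$}

Let $\sigma$ be the class of the sign representation, and $s_h$ the class of the sphere $S^h$ with the antipodal action.

\begin{cor}\label{z2} For $G=\Z/2\Z$, the $\Lambda$-module $K_{\Lambda}(G)$ is free with basis $1,\sigma,s_0,s_1,s_2,\dots$, and
$$\sigma^2=(\LL+1)\sigma-\LL,\qquad\sigma s_h=\LL s_h,\qquad s_hs_k=(1+\LL^k)s_h\quad(h\leq k).$$
The class of a $G$-$\AS$-set $X$ is determined by the polynomials $\beta(X^G)$ and $\beta((X\times S^h)/G)$, $h\geq0$.
\end{cor}

\begin{proof} Up to shift, the indecomposable objects of the derived category of $\Z_2[G]\cong\Z_2[x]/(x^2)$ are $\Z_2$ and the complexes $C(S^h)$, $h\geq0$. They form a basis of $\mathcal{R}(G)$. Under the isomorphism $K_{\Lambda}(G)\cong\mathcal{R}(G)\times\Lambda$, the elements $1,\sigma,s_h$ become $(1,1)$, $(u,1)$ and $([C(S^h)],0)$. Since $u-1$ is invertible, they form a basis.

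The first two relations can be read on these images. For the third, $(S^h\times S^k)/G$ is a sphere bundle over $\mathbb{P}^h(\R)$, which has a section when $h\leq k$. Finally, the chain complex of a closed free $G$-manifold is a sum of shifts of the $C(S^h)$. So the spheres suffice in condition 3 of theorem \ref{main}.
\end{proof}

\begin{ex} Let $M:=S^3\sqcup(S^1\times S^1)$ and $M':=(S^2\times S^1)\sqcup S^1$. The action is antipodal, except on the second factor of each product, where it is trivial. Both manifolds have no fixed point. Both have Poincar\'e polynomial $2+2u+u^2+u^3$, with trivial action on homology, and both quotients have Poincar\'e polynomial $2+3u+2u^2+u^3$. So they have the same virtual Betti numbers, and the same equivariant virtual Betti numbers in the sense of \cite{F08} and of \cite{Pri19}. However,
$$[M]=s_3+(1+\LL)s_1\ \neq\ (1+\LL)s_2+s_1=[M'].$$
\end{ex}

\subsection{The odd-order group case}

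Let $R_{\Z_2}(G)$ denote the ring of representations of $G$ over $\Z_2$.

\begin{cor} If $G$ has odd order, the virtual Betti numbers of the fixed point sets, taken with values in representations, give a ring isomorphism
$$K_{\Lambda}(G)\cong\prod_{(H)}\Lambda\otimes_{\Z}R_{\Z_2}(W_H).$$
\end{cor}

\begin{proof} The ring $\Z_2[G]$ is semisimple, so homology identifies $K^{\oplus}(G)$ with $R_{\Z_2}(G)[u^{\pm1}]$. Let $e\in\Z_2[G]$ be an idempotent. Attach a free $3$-cell to $G_+\wedge S^2$ along a lift of $1-e$ to $\Z[G]$. The resulting complex has reduced homology $\Z_2[G]e$ in degrees $2$ and $3$, and no other. Since $u^2(1+u)$ is invertible, the class of $\Z_2[G]e$ lies in $\mathcal{R}(G)$. Thus $\mathcal{R}(G)=\Lambda\otimes R_{\Z_2}(G)$. The same holds for each $W_H$, and we apply theorem \ref{main}.
\end{proof}

If $G$ has even order, $K_{\Lambda}(G)$ has infinite rank. Indeed, choose a subgroup $H$ of order $2$. For $h\geq1$, the restriction to $H$ of $[G\times_HS^h]$ is a positive multiple of $s_h$ plus a $\Lambda$-multiple of $s_0$, so these classes are linearly independent by corollary \ref{z2}. The dichotomy between odd and even order observed in \cite{Pri} for the equivariant weight spectral sequence is thus already present in the Grothendieck ring.

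\end{document}
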